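\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbb I}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\mathrm i}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\nres}{\mathrm{nres}}
\newcommand{\ul}{\underline}

\title[Normal forms without majorants]{Convergence to normal forms of integrable systems in infinite dimension, without majorants}
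\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a commuting family of analytic vector fields vanishing at the origin of a Banach space of sequences. We prove that it can be analytically normalized if its formal normal form is completely integrable and its linear part fulfills a condition of Bruno type. No assumption is made on majorant series. In the Hamiltonian case we obtain Vey's theorem for analytic momentum maps from $\ell^2$ to $\ell^1$. We also allow finitely many integrals to be degenerate or resonant, as in the theorems of Ito and Zung. An example shows that our summability assumption is optimal, and that Ito's theorem fails when infinitely many integrals degenerate.
\end{abstract}

\maketitle

\section{Introduction}

Let $\{X^i\}$ be a family of commuting analytic vector fields with a common zero at the origin of a Banach space $H$. One looks for coordinates in which every field commutes with the semisimple linear parts of all of them. Such coordinates are constructed as formal power series, and the problem is to decide whether the series converge.

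In finite dimension the answer is positive under integrability assumptions. R\"ussmann \cite{Rus} and Bruno \cite{Bru} treated a single field with a normal form of special type. Vey treated $n$ commuting Hamiltonians on $\C^{2n}$ with nondegenerate quadratic parts \cite{Vey1}, and also volume preserving families \cite{Vey2}. Ito \cite{Ito} replaced nondegeneracy by functional independence and nonresonance, and Zung \cite{Zun} removed nonresonance. Stolovitch \cite{Sto1,Sto2} proved convergence for commuting families with a ``completely integrable'' formal normal form, under Bruno's condition on the small divisors.

In infinite dimension, Birkhoff coordinates were first obtained for specific equations by spectral methods (see \cite{KaP}). The first abstract result is due to Kuksin and Perelman \cite{KP}, who adapted Eliasson's proof of Vey's theorem \cite{Eli} to integrals given in the factorized form $\Psi_i\Psi_{-i}$. Quantitative and tame versions are in \cite{BM,Mas}. Bambusi and Stolovitch \cite{BS} dispensed with the factorization and with the symplectic form. They normalized commuting, formally completely integrable families
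\begin{equation}\label{standard}
X^i=E^i+F^i,\qquad E^i(z)=z_ie_i-z_{-i}e_{-i},\qquad i\ge1,
\end{equation}
in a weighted $\ell^2$ space, assuming that $\sum_i\ul{F^i}$ is analytic. Here $\ul F$ is the majorant of $F$, obtained by replacing each Taylor coefficient by its modulus.

All these abstract theorems require analytic majorants. In infinite dimension this is a real restriction, which even a bounded quadratic form may violate. Majorants and summability are also assumed in the recent Liouville--Arnold theorem of Baroni, Massetti and Procesi \cite{BMP}, which concerns regions of weighted $\ell^\infty$ spaces away from the origin. For invariant submanifolds of a single resonant field, see \cite{MPS}.

The aim of this paper is to improve the theorem of \cite{BS} in three directions.

First, we remove the majorants. It is enough that the sums $\sum_i\pm F^i$ be uniformly bounded on a ball (Corollary \ref{cor.standard}). In the Hamiltonian case on $\ell^2$, this means that the momentum map is analytic with values in $\ell^1$, and one gets Vey's theorem in its classical form (Corollary \ref{cor.vey}). The condition is optimal: convergence may fail if the sums of $N$ terms grow with $N$, however slowly (Theorem \ref{counter}).

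Second, we allow any space of bounded diagonal linear parts, finite or infinite dimensional, subject to a condition of Bruno type (Theorem \ref{main}). An extension beyond the linear parts \eqref{standard} was anticipated in \cite{BS}.

Third, in the Hamiltonian case finitely many integrals may have arbitrary quadratic parts, possibly zero, resonant or not semisimple (Theorem \ref{ham}). This extends the theorems of Ito and Zung to infinite dimension. The word ``finitely'' cannot be dropped.

All the convergence results follow from one rapid convergence scheme, of the kind used in \cite{Bru,Sto1,BS}. From \cite{Sto1,BS} we also take the observation that the nonlinear cohomological equation contains a nilpotent operator. Averaging over an infinite torus is used in \cite{KP}, and torus actions are the basis of \cite{Zun}. The device of estimating on a set where the leading part of a determinant does not vanish goes back to \cite{Ito}; see also \cite{Sto2}. The new point is that we never sum over monomials or eigenspaces. We freeze a point $z$, read the cohomological equation as a constant coefficient equation on a compact torus, and apply twice a Poincar\'e inequality in the sup norm.

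We do not treat unbounded linear parts or phase spaces of type $\ell^\infty$, and we do not prove that the condition of Bruno type is necessary. As in \cite{KP,BS}, an integrable PDE enters through a family of first integrals with bounded vector fields.

\section{Main results}

\subsection{Families of analytic vector fields}

Let $\I$ be a finite or countable set. We call \emph{sequence space} a Banach space $H\subset\C^\I$ with the following properties:
\begin{itemize}
\item the finitely supported sequences form a dense subspace;
\item $\|\theta z\|\le\|\theta\|_\infty\|z\|$ for $\theta\in\ell^\infty(\I)$, the product being componentwise;
\item $H$ contains every sequence whose finite truncations are bounded in norm.
\end{itemize}
Weighted $\ell^p$ spaces with $1\le p<\infty$ are examples. We fix two sequence spaces $H^+\subset H$, possibly equal, with $\|z\|\le\|z\|_+$, and we put $\|z\|_+=\infty$ if $z\notin H^+$. Thus $\|z\|_+$ is the supremum of $|\ell(z)|$ over the finitely supported functionals $\ell$ of norm at most one on $H^+$. We denote by $e_j$ the coordinate vectors and by $B_r$ the open ball of radius $r$ in $H$.

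A \emph{formal series} with values in a Banach space is a sum $f=\sum_df_d$ of continuous homogeneous polynomials on $H$. Each $f_d$ is determined by the coefficients of its monomials. We write $J^mf=\sum_{d\le m}f_d$, and $f=O(m)$ if $J^{m-1}f=0$. For holomorphic $f$ we put $\|f\|_r=\sup_{B_r}\|f(z)\|$. A \emph{formal transformation} is a series $\Phi=\id+O(2)$ with values in $H$. We use the conventions
\[
\Phi^*V=(D\Phi)^{-1}V\circ\Phi,\qquad [V,W]=DW\,V-DV\,W .
\]

\begin{definition}
A \emph{family} indexed by a Banach space $\fa$ is a formal or analytic map $X$ with values in $\cL(\fa,H)$ and $X(0)=0$. We write $X_\xi(z)=X(z)\xi$. The family is \emph{commuting} if $[X_\xi,X_{\xi'}]=0$ for all $\xi,\xi'$.
\end{definition}

Nonlinear vector fields are always measured in $H^+$, and nonlinear parts of families in $\cL(\fa,H^+)$.

\begin{definition}
A sequence of holomorphic maps $F^i:B_r\to H^+$ is \emph{unconditionally bounded} if
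\begin{equation}\label{uncond}
\sup\Big\{\Big\|\sum_{i\le N}\xi_iF^i(z)\Big\|_+\ :\ N\ge1,\ |\xi_i|\le1,\ z\in B_r\Big\}<\infty .
\end{equation}
\end{definition}

Such a sequence defines an analytic family $F_\xi=\sum\xi_iF^i$ indexed by $\ell^\infty$ (Lemma \ref{lem.uncond}). The summable normally analytic families of \cite{BS}, for which $\|\sum_i\ul{F^i}\|_r<\infty$, fulfill \eqref{uncond}. The converse is false (Remark \ref{rem.strict}).

\subsection{Normal forms}

Let $\fg$ be a closed subspace of $\ell^\infty(\I)$, and let $E$ be the family $E_\theta(z)=\theta z$, $\theta\in\fg$. For a finitely supported $\lambda\in\Z^\I$ put $|\lambda|=\sum|\lambda_j|$. Define
\[
\Lambda=\{\lambda:\lambda\cdot\theta=0\ \ \forall\theta\in\fg\},\qquad
G=\{t\in\T^\I:t^\lambda=1\ \ \forall\lambda\in\Lambda\},
\]
where $\T$ is the unit circle. The compact group $G$ acts continuously and isometrically on $H$ and $H^+$. By duality, the character $t^\lambda$ is trivial on $G$ if and only if $\lambda\in\Lambda$.

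The monomial field $V=z^Qe_j$ has \emph{weight} $\lambda=Q-e_j$, in the sense that
\[
t^*V(z)=t^{-1}V(tz)=t^\lambda V(z),\qquad [E_\theta,V]=(\lambda\cdot\theta)V .
\]
For any formal field we set $V^\res=\int_Gt^*V\,dt$ and $V^\nres=V-V^\res$. Thus $V^\res$ collects the monomials with weight in $\Lambda$. We call $V$ \emph{resonant} if $V=V^\res$, and \emph{nonresonant} if $V^\res=0$.

\begin{definition}
A family is a \emph{normal form} if all its fields are resonant. A normal form $N$ indexed by $\fg$ is \emph{completely integrable} if $N_\theta(z)=(A(z)\theta)\,z$, where $A$ is a series with values in $\cL(\fg,\fg)$ and $A(0)=1$. A family is \emph{formally completely integrable} if a formal transformation takes it to such a normal form.
\end{definition}

For the family \eqref{standard} we take $\I=\Z\setminus\{0\}$ and $\fg=\{\theta:\theta_{-j}=-\theta_j\}\simeq\ell^\infty$. Complete integrability then means, as in \cite{BS}, that each $N^i$ is of the form $\sum_ja_{ij}E^j$ with $E^l(a_{ij})=0$. Under \eqref{uncond}, the boundedness of the homogeneous terms of $A$ is automatic, by \eqref{division} below.

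\subsection{Cohomological equation}

On trigonometric polynomials on $G$, define $\partial_\theta t^\lambda=(\lambda\cdot\theta)t^\lambda$. Let $\Omega_d\in[1,\infty]$ be the least constant such that
\begin{equation}\label{poincare}
\sup_G|f|\le\Omega_d\sup_{\theta\in\fg,\ \|\theta\|_\infty\le1}\ \sup_G|\partial_\theta f|
\end{equation}
for all finite sums $f=\sum f_\lambda t^\lambda$ with $\lambda\notin\Lambda$ and $|\lambda|\le d$. These constants control the solutions of the cohomological equation $[E_\theta,U]=R_\theta$.

\begin{definition}
We say that $\fg$ is of \emph{Bruno type} if $\sum_{d\ge1}d^{-2}\log\Omega_d<\infty$.
\end{definition}

The following lemma is proved in the appendix.

\begin{lemma}\label{lem.omega}
\textup{(a)} If every $t\in G$ is of the form $e^{\im\theta}$ with $\theta\in\fg$ real and $\|\theta\|_\infty\le D$, then $\Omega_d\le\max(1,D)$ for all $d$.

\textup{(b)} Let $\sigma_d$ be the infimum of $\sup_{\theta\in\fg,\|\theta\|_\infty\le1}|\lambda\cdot\theta|$ over $\lambda\notin\Lambda$, $|\lambda|\le d$. If $0<\dim\fg<\infty$, then $\sigma_d^{-1}\le\Omega_d\le C\sigma_d^{-1}$, with $C$ independent of $d$.
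\end{lemma}

By (b), for finite dimensional $\fg$ the definition is the usual Bruno condition, whatever the dimension of $H$. By (a), $\Omega_d\le\pi$ for the family \eqref{standard}. Similarly, let $\I$ be divided into finite blocks of arbitrary sizes, and let $\fg$ consist of the sequences with zero sum on each block. This is an infinite product of the volume preserving linear parts of \cite{Vey2}, and (a) gives $\Omega_d\le2\pi$.

Our main result is the following.

\begin{theorem}\label{main}
Let $X=E+F$ be a family indexed by $\fg$. Assume that
\begin{itemize}
\item[0.] $\fg$ is of Bruno type;
\item[1.] $F=O(2)$ is holomorphic from $B_{r_0}$ to $\cL(\fg,H^+)$, and $\|F\|_{r_0}\le c_0r_0^2$;
\item[2.] $X$ is commuting;
\item[3.] $X$ is formally completely integrable.
\end{itemize}
Put $r_*=\kappa\min(r_0,1/c_0)$, where $\kappa>0$ depends only on the sequence $(\Omega_d)$. Then there is a biholomorphism $\Phi$ of $B_{r_*}$ onto a neighborhood of the origin such that $N=\Phi^*X$ is a completely integrable normal form. For $r\le r_*$ one has
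\begin{itemize}
\item[i.] $\|N-E\|_r\le r^2/r_*$;
\item[ii.] $\sup_{B_r}\|\Phi(z)-z\|_+\le r^2/r_*$.
\end{itemize}
\end{theorem}

For finite $\I$ this is the convergence theorem of \cite{Sto1}. The next corollary contains the main theorem of \cite{BS}.

\begin{corollary}\label{cor.standard}
Let \eqref{standard} be a commuting, formally completely integrable family of analytic germs, with $F^i=O(2)$. The following are equivalent.
\begin{itemize}
\item[(a)] $\{F^i\}$ is unconditionally bounded on some ball.
\item[(b)] There is a transformation $\Phi$, with $\Phi-\id$ analytic into $H^+$, such that $\{\Phi^*X^i\}$ is a completely integrable normal form and $\{\Phi^*X^i-E^i\}$ is unconditionally bounded on some ball.
\end{itemize}
If $\sum_i\ul{F^i}$ is analytic into $H^+$, then one can choose $\Phi$ so that the same is true of $\ul{\Phi-\id}$ and of $\sum_i\ul{(\Phi^*X^i-E^i)}$.
\end{corollary}

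\subsection{The theorems of Vey, Ito and Zung}

Let $\I=\{\pm1,\pm2,\dots\}$, finite or infinite, and assume that
\[
\omega(u,v)=\sum_{j\ge1}(u_jv_{-j}-u_{-j}v_j)
\]
is continuous on $H$. A field $V$ is \emph{Hamiltonian} if $\omega(V,\cdot)=d\cH$ for some function or formal series $\cH$. The Hamiltonian of $E^i$ is $z_iz_{-i}$.

Consider commuting Hamiltonian fields $X^i=L^i+F^i$, one for each positive $i\in\I$, with $L^i$ linear and bounded and $F^i=O(2)$. Suppose that $L^i=E^i$ for $i>n$. Each $L^i$ with $i\le n$ commutes with these $E^j$. Hence it is the direct sum of a Hamiltonian matrix acting on $(z_j)_{|j|\le n}$ and of a diagonal operator acting on the other variables.

After a linear symplectic change of the first $2n$ variables, we may and do assume that the semisimple parts of all the $L^i$ are diagonal:
\[
S^i=\sum_{j\ge1}\mu^i_jE^j .
\]
We say that the family is \emph{nonresonant} if no nonzero vector of $\Z^n$ is orthogonal to all the vectors $(\mu^i_1,\dots,\mu^i_n)$, $i\le n$.

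\begin{theorem}\label{ham}
Let $X^i=L^i+F^i$ be commuting analytic Hamiltonian vector fields. Assume that
\begin{itemize}
\item[1.] $\{F^i\}$ is unconditionally bounded on some ball;
\item[2.] there is $n\ge0$ such that $L^i=E^i$ for all $i>n$;
\item[3.] the fields are independent: no nonzero formal series $\xi$ with values in $\ell^\infty$ fulfills $\sum_i\xi_i(z)X^i(z)=0$.
\end{itemize}
Then there is an analytic symplectic transformation $\Phi$, with $\Phi-\id$ analytic into $H^+$, such that
\[
[S^l,\Phi^*X^i]=0\qquad\text{for all }i,l .
\]
If the family is nonresonant, then for every analytic common first integral $\cK$ of the $X^i$, the function $\cK\circ\Phi$ depends only on the products $z_jz_{-j}$.

If $n=0$, then Assumption 3 and nonresonance are automatic, and all the conclusions of Theorem \ref{main} hold.
\end{theorem}

For finite $\I$, Assumption 3 is functional independence, and one recovers the theorems of \cite{Ito,Zun} for integrals which are critical at the origin. For infinite $\I$ we have not compared it with pointwise independence.

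\begin{corollary}\label{cor.vey}
Let $H=\ell^2$, let $\cH^i=z_iz_{-i}+O(3)$, $i\ge1$, be analytic germs in involution, and put $I(z)=(z_iz_{-i})_{i\ge1}$. The following are equivalent.
\begin{itemize}
\item[(a)] The momentum map $\cH=(\cH^i)_{i\ge1}$ is analytic near $0$ with values in $\ell^1$.
\item[(b)] One has $\cH\circ\Phi=h\circ I$, where $\Phi$ is a symplectic biholomorphic germ of $(\ell^2,0)$ and $h$ is a biholomorphic germ of $(\ell^1,0)$.
\end{itemize}
\end{corollary}

\begin{remark}[Kuksin--Perelman's theorem]
Let $\cH^i=\Psi_i\Psi_{-i}$ be in involution, with $\Psi=\id+\Psi^0$ analytic and $\Psi^0=O(2)$. Denoting by $\dagger$ the adjoint with respect to $\omega$, one has
\[
F_\xi=E_\xi\circ\Psi^0+(D\Psi^0)^\dagger\,E_\xi\circ\Psi .
\]
So Theorem \ref{ham} applies as soon as $\Psi^0$ and $(D\Psi^0)^\dagger$ are bounded near $0$ in $H^+$ and in $\cL(H,H^+)$. These are the assumptions of \cite{KP} without the conditions on majorants. For $H=H^+=\ell^2$ they follow from the analyticity of $\Psi$.

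For $n=0$, real Hamiltonians, that is real on $\{z_{-j}=\bar z_j\}$, give a real $\Phi$ by Remark \ref{rem.unique}. Here we assume that the norms are invariant under $j\mapsto-j$.
\end{remark}

\subsection{Optimality}

\begin{theorem}\label{counter}
Let $H=H^+=\ell^2(\Z\setminus\{0\})$, and let $\varphi(N)\ge1$ increase to infinity. There are real polynomials $\cH^i=z_iz_{-i}+O(3)$ in involution, each depending on finitely many variables, whose fields $X^i=E^i+F^i$ have the following properties.
\begin{itemize}
\item[(a)] The family is formally linearizable, hence formally completely integrable.
\item[(b)] $\|\sum_{i\in S}\xi_iF^i\|_1\le8\varphi(\#S)$ whenever $S$ is finite and nonempty and $|\xi_i|\le1$. Moreover $(\cH^i)$ is analytic from $B_2$ to $\ell^p$ for every $p>1$.
\item[(c)] No analytic transformation takes the family to a normal form.
\item[(d)] If the numbers $\epsilon_i>0$ are summable and rationally independent, the origin is Lyapunov unstable for the real analytic Hamiltonian $\sum\epsilon_i\cH^i$.
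\end{itemize}
\end{theorem}

The Hamiltonian in (d) is nonresonant and integrable, but it has no Birkhoff coordinates, not even continuous ones. So Ito's theorem fails in infinite dimension. The family $\{\epsilon_iX^i\}$ fulfills Assumptions 1 and 3 of Theorem \ref{ham}, and its linear parts are $\epsilon_iE^i$. By (c), Assumption 2 cannot be dropped.

\section{Proof of the main theorem}

We work in a setting which also covers Theorem \ref{ham}. Throughout this section:
\begin{itemize}
\item $\fg$ is of Bruno type;
\item $X=L+F$ is a commuting family indexed by $\fa$;
\item $L$ is linear and resonant, and $L_\xi$ has norm at most $\|\xi\|$ on both $H$ and $H^+$;
\item $F=O(2)$ is analytic with values in $\cL(\fa,H^+)$;
\item there is a formal transformation $\hat\Phi$ such that $\hat\Phi^*X$ is a normal form.
\end{itemize}

Let $\|f_d\|$ be the supremum of a homogeneous polynomial on the unit ball, and put
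\[
|f|_r=\sum_d\|f_d\|r^d,\qquad \nu_r(f)=e\sum_dd\,\|f_d\|r^{d-1}.
\]
Cauchy's inequalities give $\|f_d\|r^d\le\|f\|_r$ and $\|Df_d\|\le ed\|f_d\|$. Hence $|Df|_r\le\nu_r(f)$.

Suppose that, for $j$ in some subset of $\I$, the component $V_j$ of a vector field vanishes on $\{z_j=0\}$. Let $V^\flat=(V_j/z_j)_j$, with $j$ in this subset. Then
\[
V_j(z)/z_j=\int_0^1\partial_jV_j\big(z-\tau z_je_j\big)\,d\tau .
\]
The diagonal entries of an operator on $H$ are bounded by its norm, so $V^\flat$ has values in $\ell^\infty$ and
\begin{equation}\label{division}
|V^\flat|_r\le\nu_r(V).
\end{equation}
The same holds for families.

\subsection{Formal normalization}

Put $m_0=1$ and $m_{k+1}=\lceil3m_k/2\rceil\le2m_k$. We denote by $\exp U$ the time one flow of $U$.

\begin{lemma}\label{lem.formal}
There are nonresonant polynomial fields $W_k=O(m_k+1)$, $k\ge0$, with the following properties. Put
\[
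U_k=J^{m_{k+1}}W_k,\qquad X_0=X,\qquad X_{k+1}=(\exp U_k)^*X_k,
\]
and let $N$ be the formal limit of $X_k$. Then $N=\psi^*\hat\Phi^*X$, where $\psi$ is a formal transformation commuting with $G$. Moreover $J^{m_k}X_k=J^{m_k}N$, and
\begin{equation}\label{formal}
J^{2m_k}[N,W_k]=J^{2m_k}X_k^\nres,\qquad J^{m_{k+1}}N=J^{m_{k+1}}X_k^\res .
\end{equation}
If $\hat\Phi-\id$ has values in $H^+$, so do the $U_k$. If $\hat\Phi$ is symplectic and $G$ preserves $\omega$, the $U_k$ are Hamiltonian.
\end{lemma}

\begin{proof}
We construct transformations $\Psi_k=\id+O(m_k+1)$ such that $\Psi_k^*X_k$ is a normal form, starting from $\Psi_0=\hat\Phi$. Given $\Psi_k$, put
\[
Z=J^{2m_k}(\Psi_k-\id),\qquad W_k=Z^\nres,\qquad V_k=J^{m_{k+1}}Z^\res,
\]
and
\[
\Psi_{k+1}=\exp(-U_k)\circ\Psi_k\circ\exp(-V_k).
\]
Cross terms in this composition are $O(2m_k+1)$, so $\Psi_{k+1}=\id+O(m_{k+1}+1)$. Furthermore $\Psi_{k+1}^*X_{k+1}=\exp(-V_k)^*\Psi_k^*X_k$ is a normal form. In the limit we get $N=\psi^*\hat\Phi^*X$, with $\psi=\exp(-V_0)\circ\exp(-V_1)\circ\cdots$.

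Since $U_l=O(m_k+1)$ for $l\ge k$, one has $J^{m_k}X_k=J^{m_k}N$. Therefore, up to $O(2m_k+1)$,
\[
\Psi_k^*X_k=X_k+[Z,N],\qquad X_{k+1}=X_k+[U_k,N].
\]
The nonresonant part of the first identity and the resonant part of the second give \eqref{formal}.

The last two assertions follow by induction. Indeed, if $\Psi_k$ is symplectic, the terms of degree less than $2m_k$ in $\Psi_k^*\omega=\omega$ say that the Lie derivative of $\omega$ along $Z$ vanishes. Averaging over $G$ and truncation preserve this property.
\end{proof}

\begin{remark}\label{rem.unique}
If $L=E$, the equation $J^{m_{k+1}}([X_k^\res,U_k]-X_k^\nres)=0$ determines the nonresonant field $U_k$, as one sees by looking at the lowest order term of the difference of two solutions. Hence the $U_k$ depend only on $X$. In particular they are invariant under the involution $z\mapsto(\bar z_{-j})_j$ when $X$ is given by real Hamiltonians.
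\end{remark}

\subsection{Nonlinear cohomological equation}

Let $N$ be the normal form of Lemma \ref{lem.formal}. We assume that there are a scalar formal series $\delta\ne0$ and a formal series $\beta$ with values in $\cL(\fg,\fa)$ such that
\begin{equation}\label{tangent}
\delta(z)\,E_\theta(z)=N(z)\beta(z)\theta,\qquad\theta\in\fg .
\end{equation}
Let $\delta_s$, of degree $s$, be the lowest order term of $\delta$. We also assume given a subset $\Sigma$ of the closed unit ball such that $\inf_\Sigma|\delta_s|>0$, and such that every homogeneous polynomial has the same supremum on $\Sigma$ as on the ball. In Theorem \ref{main} we will have $\delta=1$ and $s=0$, and $\Sigma$ will be the whole ball.

Write $DN[v]\xi=DN_\xi(z)v$ and define
\[
b=\beta/\delta,\qquad P_\theta v=\theta v-DN[v]\,b\theta .
\]
These are formal sums $\sum_{d\ge-s}b_d$ and $\sum_{d\ge-s}P_d$ of homogeneous holomorphic functions on $\{\delta_s\ne0\}$. All the identities below are understood degree by degree. For such sums we put
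\[
\langle f\rangle_r=\sum_dr^d\sup_\Sigma\|f_d\|,
\]
where $b_d$ is measured in $\cL(\fg,\fa)$ and $P_d$ in $\cL(\fg,\cL(H^+,H^+))$.

\begin{lemma}\label{lem.cohom}
Let $m<m'\le2m-3s$, let $W=O(m+1)$ be a nonresonant formal field, and put $R=[N,W]$. Assume that, for some $K\ge1$,
\[
\langle J^{m-2s-1}b\rangle_r+\langle J^{m-2s-1}P\rangle_r\le K .
\]
Then
\[
|J^{m'}W|_r\le2K^2\,\Omega_{3m}^2\,|J^{2m}R|_r .
\]
\end{lemma}

\begin{proof}
We first show that $P_\eta P_\theta=0$ for $\eta,\theta\in\fg$. Differentiating $\theta z=Nb\theta$ gives
\[
P_\theta v=N\,(Db[v]\theta),
\]
so it is enough to check that $P_\eta N\xi=0$. As $N$ is commuting, $DN[N\xi]\xi'=DN[N\xi']\xi$. By bilinearity this identity still holds when $\xi$ and $\xi'$ depend on $z$. Taking $\xi'=b\eta$ we get, for constant $\xi$,
\[
P_\eta N\xi=\eta N\xi-DN[\eta z]\xi=-[E_\eta,N_\xi]=0 .
\]
By linearity the same holds for variable $\xi$.

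Next, substitute $\xi=b\theta$ in $R\xi=DW\,N\xi-DN[W]\xi$. This gives
\begin{equation}\label{eq.cohom}
[E_\theta,W]+P_\theta W=R\,b\theta .
\end{equation}
Since $N$ is $G$-invariant, \eqref{eq.cohom} also holds for the pair $t^*W$, $t^*R$, with the same $b$ and $P$.

Now fix $z\in\Sigma$ and consider, as functions of $t\in G$,
\[
w_d(t)=t^*W_d(z),\qquad g_d(t)=t^*R_d(z).
\]
The Fourier coefficient of $w_d$ at a character is the value at $z$ of the part of $W_d$ having that weight. Hence $w_d$ has zero mean, its frequencies are represented by vectors $\lambda$ with $|\lambda|\le d+1$, and $\partial_\theta w_d=t^*[E_\theta,W_d](z)$. The operators $b_d(z)$ and $P_d(z)$ do not depend on $t$. From \eqref{eq.cohom} and $P_\eta P_\theta=0$ we thus obtain
\begin{equation}\label{two}
\partial_\theta w=g\,b\theta-P_\theta w,\qquad
\partial_\theta(P_\eta w)=P_\eta\,g\,b\theta .
\end{equation}

Let $d\le m'$. The term $(P_\eta w)_d$ involves only the $w_p$ with $p\le d+s$. So it has zero mean, and its frequencies fulfill $|\lambda|\le3m$. We apply the vector valued form of \eqref{poincare}, Lemma \ref{lem.vector}, to the second equation in \eqref{two} and then to the first. With $\Omega=\Omega_{3m}$, and using $\|g_p(t)\|\le\|R_p\|$, we find
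\[
\|W_d(z)\|_+\le\Omega\sum_{p+q=d}\|R_p\|\,\|b_q(z)\|
+\Omega^2\sum_{l+p+q=d}\|P_l(z)\|\,\|R_p\|\,\|b_q(z)\| .
\]
In these sums $p\ge m+1$ and $l,q\ge-s$. Consequently $p\le m'+2s\le2m$ and $l,q\le m'-m-1+s\le m-2s-1$. To conclude, take the supremum over $z\in\Sigma$, multiply by $r^d$ and sum over $d\le m'$.
\end{proof}

\subsection{Flow of analytic vector fields}

\begin{lemma}\label{lem.flow}
Let $U=O(2)$ fulfill $\nu_r(U)\le\eta$. Then $\phi=\exp U$ maps $B_{e^{-\eta}r}$ into $B_r$, and on the former ball
\[
\|\phi(z)-z\|_+\le(e^\eta-1)\|z\|,\qquad
\|D\phi(z)^{\pm1}-1\|_{\cL(H,H^+)}\le e^\eta-1 .
\]
If $\|F\|_r\le Mr$, then for $r'\le e^{-\eta}r$
\[
\|\phi^*(L+F)-L\|_{r'}\le(e^{2\eta}M+e^{2\eta}-1)\,r' .
\]
\end{lemma}

\begin{proof}
On $B_r$ one has $\|DU\|_{\cL(H,H^+)}\le\eta$ and $\|U(z)\|_+\le\eta\|z\|$. The first estimates follow from Gronwall's lemma, applied to the flow and to the equations $\dot Y=DU\,Y$ and $\dot Y=-Y\,DU$ for its differential and the inverse of the differential. For the last one, write
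\begin{equation}\label{pull}
\phi^*(L+F)-L=(D\phi)^{-1}F\circ\phi+\big((D\phi)^{-1}-1\big)L\circ\phi+L\circ(\phi-\id),
\end{equation}
and note that $\|F(z)\|\le M\|z\|$ by Schwarz's lemma.
\end{proof}

\subsection{Iteration}

Let $k_0$ be the least integer such that $m_{k+1}\le2m_k-3s$ for all $k\ge k_0$. Then $m_k\ge6s$ for $k\ge k_0$, and $k_0=0$ if and only if $s=0$.

\begin{prop}\label{prop.iter}
Assume \eqref{tangent}, with $\Sigma$ as above, and assume that $U_k$ has values in $H^+$ for $k<k_0$. Suppose that there are $\epsilon\in(0,\frac12]$, $\bar r\in(0,1]$ and $C\ge1$ such that, for all $m>s$ and $r\le\bar r$,
\begin{equation}\label{D}
\begin{gathered}
\nu_r(J^mN-J^{s+1}N)\le\epsilon r^s\quad\text{implies}\\
\langle J^{m-2s-1}b\rangle_r+\langle J^{m-2s-1}P\rangle_r\le Cr^{-s}.
\end{gathered}
\end{equation}
Then the formal transformation $\Phi=\exp U_0\circ\exp U_1\circ\cdots$ converges, $\Phi-\id$ is analytic into $H^+$, and $\Phi^*X=N$.
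\end{prop}

\begin{proof}
We construct decreasing radii $\rho_k\le\bar r$, $k\ge k_0$, such that
\begin{align}
\|X_k-L\|_{\rho_k}&\le3^k\rho_k,\label{I1}\\
\nu_{\rho_k}(J^{m_k}N-J^{s+1}N)&\le\epsilon(1-2^{-k})\rho_k^s .\label{I2}
\end{align}
Both hold for $k=k_0$ if $\rho_{k_0}$ is small. Indeed $X_{k_0}-L=O(2)$ is analytic by Lemma \ref{lem.flow}. The left side of \eqref{I2} is at most a constant times $\rho_{k_0}^{s+1}$, and it vanishes if $k_0=0$.

Assume \eqref{I1} and \eqref{I2} for some $k$, and write $m=m_k$, $m'=m_{k+1}$, $\rho=\rho_k$. The family $X_k^\nres$ is $O(m+1)$, so by \eqref{I1} and Cauchy's inequality
\[
|J^{2m}X_k^\nres|_\rho\le2m\,3^k\rho .
\]
By \eqref{formal}, \eqref{D} and \eqref{I2}, Lemma \ref{lem.cohom} applies to $W_k$ with $K=C\rho^{-s}$. It gives
\[
\nu_\rho(U_k)\le\Gamma_k:=8eC^2m^2\,3^k\,\Omega_{3m}^2\,\rho^{-2s}.
\]
The second identity in \eqref{formal} gives
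\[
\nu_\rho(J^{m'}N-J^mN)\le2em^23^k\le\rho^s\Gamma_k .
\]
Define
\[
\eta_k=\epsilon\,2^{-k-4},\qquad q_k=(\eta_k/\Gamma_k)^{2/m},\qquad
\rho_{k+1}=e^{-\eta_k}q_k\rho_k .
\]
The two polynomials just estimated are $O(m+1)$, and $m-s\ge m/2$. Hence
\[
\nu_{q_k\rho}(U_k)\le\eta_k,\qquad
(q_k\rho)^{-s}\,\nu_{q_k\rho}(J^{m'}N-J^mN)\le q_k^{m-s}\Gamma_k\le\eta_k .
\]
By the first inequality and Lemma \ref{lem.flow}, \eqref{I1} holds for $k+1$. The second one gives \eqref{I2} for $k+1$, because $r^{-s}\nu_r(f)$ is nondecreasing in $r$ when $f=O(s+2)$.

We now show that the radii do not tend to zero. The numbers $x_k=\log(1/\rho_k)\ge0$ fulfill
\[
x_{k+1}=\Big(1+\frac{4s}{m_k}\Big)x_k+y_k,\qquad
y_k=\eta_k+\frac2{m_k}\log\frac{8eC^2m_k^2\,3^k\,\Omega_{3m_k}^2}{\eta_k}.
\]
The sequence $\Omega_d$ is nondecreasing, and $\sum_{3m_k\le d<3m_{k+1}}d^{-2}\ge1/(9m_k)$. So the condition of Bruno type gives $\sum y_k<\infty$. Since also $\sum1/m_k<\infty$, the sequence $x_k$ is bounded and $\rho_\infty=\lim\rho_k>0$.

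Finally, $\sum\eta_k\le1/16$. By Lemma \ref{lem.flow}, the maps $\Phi_k=\exp U_{k_0}\circ\dots\circ\exp U_{k-1}$ are defined on $B_{\rho_\infty}$ and fulfill
\begin{equation}\label{Phik}
\|\Phi_k(z)-z\|_+\le(e^{1/16}-1)\|z\|\le\|z\|/10 .
\end{equation}
Each of their Taylor terms is eventually constant in $k$. By Cauchy's inequalities they converge uniformly on smaller balls, to a map which fulfills \eqref{Phik}. Composing with the first $k_0$ flows, we obtain $\Phi$. The identity $\Phi^*X=N$ holds for the Taylor series, hence near the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After a dilation by $\min(r_0,1/c_0)$ we may assume $\|F\|_1\le1$. Take $\fa=\fg$, $L=E$, and $\hat\Phi$ given by Assumption 3, so that $(\hat\Phi^*X)_\theta=(\hat A\theta)z$. The map $\psi$ of Lemma \ref{lem.formal} is resonant, that is $D\psi(z)\,\theta z=\theta\psi(z)$ for $\theta\in\fg$. Hence $N_\theta=(A\theta)z$ with $A=\hat A\circ\psi$, and $N$ is completely integrable.

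Thus \eqref{tangent} holds with $\delta=1$ and $\beta=A^{-1}$, and $s=k_0=0$. Let $\Sigma$ be the unit ball. If $\nu_r(J^mN-E)\le\frac12$, then $|J^{m-1}A-1|_r\le\frac12$ by \eqref{division}. It follows that
\[
\langle J^{m-1}b\rangle_r\le2,\qquad\langle J^{m-1}P\rangle_r\le1+\tfrac32\cdot2=4 .
\]
So \eqref{D} holds with $\epsilon=\frac12$, $\bar r=1$ and $C=6$. We can start the iteration from $\rho_0=1$, and $\rho_\infty$ depends only on $(\Omega_d)$.

Put $\kappa=\rho_\infty/2$. By \eqref{Phik}, $\|D\Phi-1\|\le1/5$ on $B_\kappa$, so $\Phi$ is biholomorphic there. By \eqref{I2} and \eqref{division}, $N$ and $A$ converge on $B_{\rho_\infty}$. Estimates i and ii follow from \eqref{I2}, \eqref{Phik} and Schwarz's lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.standard}]
By Lemma \ref{lem.uncond} and Theorem \ref{main}, (a) implies (b). The converse follows from formula \eqref{pull} with $\phi=\Phi^{-1}$.

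For the last assertion, repeat the proof with the norm of each series $f$ replaced by the same norm of $\ul f$. Operator valued series are regarded here as matrices of scalar series. For a family indexed by $\ell^\infty$, the resulting norm is that of $\sum_i\ul{F^i}$.

Write $\preceq$ for domination of coefficients. Cauchy's inequalities apply to $\ul f$, and resonant projections only delete coefficients. Moreover
\[
\ul{fg}\preceq\ul f\,\ul g,\qquad\ul{f\circ g}\preceq\ul f\circ\ul g,\qquad
\ul{Df}=D\ul f,\qquad\ul{V^\flat}=(\ul V)^\flat .
\]
Lemma \ref{lem.flow} remains true, since $\phi$ and $(D\phi)^{\pm1}$ are dominated by the solutions of the same equations with $\ul U$ in place of $U$ and with positive signs.

It remains to check Lemma \ref{lem.cohom}. Let $P^i$ and $b^i$ be the values of $P_\theta$ and $b\theta$ at the element $\theta$ corresponding to $E^i$. Since $b=A^{-1}$ is $G$-invariant, $P^lW$ is a nonresonant formal field, and \eqref{eq.cohom} gives
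\[
[E^i,W]=Rb^i-P^iW,\qquad[E^i,P^lW]=P^lRb^i .
\]
The eigenvalues of $\ad E^i$ are integers, so $\ul V\preceq\sum_i\ul{[E^i,V]}$ for every nonresonant $V$. Hence
\[
\ul W\preceq\Big(1+\sum_l\ul{P^l}\Big)\sum_i\ul{Rb^i}.
\]
This is the estimate of Lemma \ref{lem.cohom}, with $\Omega=1$, in the new norms. The iteration is unchanged.
\end{proof}

\section{The Hamiltonian case}

Assume the hypotheses of Theorem \ref{ham}, and regard $X$ as a family indexed by $\fa=\ell^\infty$. Let $\ft$ be the smallest subspace of $\C^n$ which is defined over $\mathbb Q$ and contains the vectors $(\mu^i_1,\dots,\mu^i_n)$. We take
\[
\fg=\Big\{\sum_{j\ge1}\theta_jE^j\ :\ \theta\in\ell^\infty,\ (\theta_1,\dots,\theta_n)\in\ft\Big\}.
\]
A field is then resonant if and only if it commutes with all the $S^l$. In particular $L$ is resonant.

The group $G$ preserves $\omega$. It is the product of a subtorus of $\T^n$ and of the group $G'$ of all the rotations generated by the $E^j$ with $j>n$. By Lemma \ref{lem.omega}(a), $\Omega_d$ is bounded.

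\subsection{The formal normal form}

\begin{lemma}
There is a formal symplectic transformation $\hat\Phi$, with $\hat\Phi-\id$ valued in $H^+$, such that $\hat\Phi^*X$ is a normal form.
\end{lemma}

\begin{proof}
Suppose that the terms of degree less than $d$ are resonant, and let $R$ be the nonresonant part of the term of degree $d$. Commutativity gives $[L^i,R^l]=[L^l,R^i]$. It is enough to find a continuous homogeneous Hamiltonian field $U:H\to H^+$ with $[L^i,U]=R^i$ for all $i$. Then $\exp U$ removes $R$, and one proceeds by induction.

Let $\chi$ be a nontrivial character of $G$, and let $R_\chi$ be the part of $R$ of weight $\chi$. On homogeneous fields of weight $\chi$, some $\ad L^l$ is the sum of a nonzero scalar and a bounded nilpotent operator. The field $U_\chi=(\ad L^l)^{-1}R^l_\chi$ is Hamiltonian. It solves $[L^i,U_\chi]=R^i_\chi$ for every $i$, as one sees by applying $\ad L^l$ to both sides.

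Only finitely many characters which are trivial on $G'$ occur in degree $d$. Let $U'$ be the sum, defined coefficientwise, of all the other $U_\chi$. It has zero mean over $G'$, and
\[
[E^i,U']=R^i-\int_{G'}t^*R^i\,dt,\qquad i>n .
\]
Take $z$ finitely supported and test $t^*U'(z)$ against a finitely supported functional. The result is a trigonometric polynomial on $G'$. Inequality \eqref{poincare} for $G'$, where the constant is $\pi$, gives $\|U'(z)\|_+\le2\pi\|R\|\,\|z\|^d$. By density, $U'$ is a continuous polynomial from $H$ to $H^+$. So $U=\sum_\chi U_\chi$ has the required properties.
\end{proof}

Let $N$ be the normal form given by Lemma \ref{lem.formal}. It is Hamiltonian, and it fulfills Assumption 3, which is invariant under formal transformations. For Hamiltonian fields one has $d\,\omega(V,W)=-\omega([V,W],\cdot)$. Since our fields vanish at the origin, this gives
\begin{equation}\label{isotropic}
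\omega(N_\xi,N_{\xi'})=0,\qquad\omega(E_\theta,N_\xi)=0\quad(\theta\in\fg).
\end{equation}
For $|j|>n$, every resonant monomial in the $j$-th component is divisible by $z_j$. Together with $\omega(E^j,N_\xi)=0$ and \eqref{division}, this shows that
\begin{equation}\label{split}
N_\xi=Y\xi+\sum_{j>n}(A\xi)_jE^j .
\end{equation}
Here $Y\xi$ consists of the first $2n$ components, and $A$ is a formal series of bounded operators between $\ell^\infty$ spaces. If $n=0$, then $N$ is completely integrable. In that case Assumption 3 holds because $A$ is invertible, and Theorem \ref{main} applies.

\subsection{Degenerate integrals}

Split $\xi\in\ell^\infty$ into its first $n$ components and the others. Accordingly write $Y=(Y_0,Y_1)$ and $A=(A_0,A_1)$. By Assumption 2, $A_1(0)=1$. Define the $2n\times n$ matrix
\[
M=Y_0-Y_1A_1^{-1}A_0,\qquad\text{so that}\qquad Mc=N(c,-A_1^{-1}A_0c).
\]
Scalar formal series form an integral domain; let $\mathbb K$ be its field of fractions. By Assumption 3, $M$ has rank $n$ over $\mathbb K$. By \eqref{isotropic}, its columns span a Lagrangian subspace of $\mathbb K^{2n}$.

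For $\theta\in\fg$ put $\theta'=(\theta_j)_{j>n}$. The field
\[
V_\theta=E_\theta-N(0,A_1^{-1}\theta')=\sum_{j\le n}\theta_jE^j-Y_1A_1^{-1}\theta'
\]
has only its first $2n$ components. By \eqref{isotropic} it is $\omega$-orthogonal to the columns of $M$, so it lies in their span.

Choose $n$ rows forming a submatrix $\tilde M$ with $\delta=\det\tilde M\ne0$, and let $\tilde V_\theta$ consist of the same rows of $V_\theta$. By Cramer's rule, $\delta V_\theta=M\gamma_\theta$ with $\gamma_\theta=\operatorname{adj}(\tilde M)\tilde V_\theta$. Hence \eqref{tangent} holds with
\begin{equation}\label{beta}
\beta\theta=\big(\gamma_\theta,\ A_1^{-1}(\delta\theta'-A_0\gamma_\theta)\big).
\end{equation}
For $n=0$ we take $\delta=1$.

We now construct $\Sigma$. The polynomial $\delta_s$ has a nonzero restriction to $\C^{\I_1}$ for some finite set $\I_1$. Choose radii $a_j>0$, $j\in\I_1$, such that on the torus $\{|z_j|=a_j\}$ one monomial of this restriction dominates the sum of the others. Let $z^\perp$ denote the components of $z$ outside $\I_1$. For small $a>0$, one has $|\delta_s|\ge c>0$ on
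\[
\Sigma=\{z:\ |z_j|=a_j\ \ (j\in\I_1),\ \ \|z^\perp\|\le a\}.
\]
Replace the norm of $H$ by the equivalent sequence space norm
\[
\max\Big(\max_{j\in\I_1}|z_j|/a_j,\ \|z^\perp\|/a\Big),
\]
and do the same for $H^+$. By the maximum principle, polynomials have the same supremum on $\Sigma$ as on the new unit ball. Finally, multiply the norm of $\fa$ by a constant so that $L$ has norm at most one.

\begin{lemma}
Condition \eqref{D} holds for suitable $\epsilon$, $\bar r$ and $C$.
\end{lemma}

\begin{proof}
For $m>s$, define $\delta^{(m)}$, $\beta^{(m)}$, $b^{(m)}$ and $P^{(m)}$ by the same formulas as $\delta$, $\beta$, $b$ and $P$, with $J^mN$ in place of $N$. Then $\delta^{(m)}-\delta$ and $\beta^{(m)}-\beta$ are $O(m)$. Hence $\delta^{(m)}$ has lowest order term $\delta_s$, and $b^{(m)}$, $P^{(m)}$ agree with $b$, $P$ in degrees less than $m-2s$. So it suffices to estimate $b^{(m)}$ and $P^{(m)}$.

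Assume that $\nu_r(J^mN-J^{s+1}N)\le\epsilon r^s$ with $r\le\bar r$. If $\epsilon$ and $\bar r$ are small, then $\nu_r(J^mN-L)$ is small. By \eqref{division}, the truncation of $A_1$ is then within $\frac12$ of the identity in the norm $|\cdot|_r$. The series $\delta$ and $\beta$ are polynomial expressions in $z$, $Y$, $A_0$ and $A_1^{-1}$. Therefore
\[
|\beta^{(m)}|_r\le C_1,\qquad
|\delta^{(m)}-\delta^{(s+1)}|_r\le C_1\epsilon r^s,\qquad
|\delta^{(s+1)}-\delta_s|_r\le C_1r^{s+1},
\]
with $C_1$ independent of $m$, $r$ and $\epsilon$. Take $\epsilon$ and $\bar r$ so small that $C_1(\epsilon+\bar r)\le c/2$. The Neumann series gives $\langle1/\delta^{(m)}\rangle_r\le2c^{-1}r^{-s}$. The bounds on $b^{(m)}$ and $P^{(m)}$ follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ham}]
Proposition \ref{prop.iter} gives an analytic $\Phi$ with $\Phi^*X=N$. It is symplectic because the $U_k$ are Hamiltonian.

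If $\cK$ is a common first integral, then $d(\cK\circ\Phi)\,N=0$. By \eqref{tangent}, $d(\cK\circ\Phi)\,E_\theta=0$ for all $\theta\in\fg$. In the nonresonant case $\ft=\C^n$, so every monomial of $\cK\circ\Phi$ is a product of factors $z_jz_{-j}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.vey}]
Clearly (b) implies (a). Assume (a). The functions $\sum\xi_i(\cH^i-z_iz_{-i})$, $|\xi_i|\le1$, are uniformly bounded on a ball. By Cauchy's inequality, \eqref{uncond} holds on a smaller ball. So Theorem \ref{ham} applies with $n=0$.

The odd Taylor terms of $\cH\circ\Phi$ vanish. For finitely supported $z$ one has $(\cH\circ\Phi)_{2d}(z)=h_d(I(z))$, where $h_d$ is a polynomial of degree $d$ and $h_1=\id$. Every finitely supported $y$ equals $I(z)$ for some $z$ with $\|z\|^2=2\|y\|_{\ell^1}$. Hence $h_d$ extends to $\ell^1$, with $\|h_d\|\le2^d\|(\cH\circ\Phi)_{2d}\|$. The series $h=\sum h_d$ converges near $0$ and is locally invertible.
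\end{proof}

\section{Examples}

In this section $H=H^+=\ell^2$ and $z_{\pm i}=(q_i\pm\im p_i)/\sqrt2$, so that $\|z\|^2=\|q\|^2+\|p\|^2$.

\begin{proof}[Proof of Theorem \ref{counter}]
For $k\ge1$ put $c_k=(2k)^{k+1}$. Choose integers $n_k$ and $d_k$ with
\[
\varphi(n_k)\ge c_k^2,\qquad d_k\ge\max(c_k^2n_k,\ c_k^k).
\]
Divide the positive integers into blocks $I_k$ of cardinality $d_k$. Let $u_k$ be $d_k^{-1/2}$ times the indicator function of $I_k$, and put $g_k=(k\,u_k\cdot q)^{k+1}$. For $i\in I_k$ define
\[
\tilde p_i=p_i+d_k^{-1/2}g_k,\qquad\cH^i=\tfrac12(q_i^2+\tilde p_i^{\,2}).
\]
On each block, $\tilde p-p$ is the gradient of a function of $q$, so the map $\Psi:(q,p)\mapsto(q,\tilde p)$ is symplectic. Its term of degree $k+1$ involves only the $k$-th block. Thus $\Psi$ is a formal transformation, the $\cH^i$ are in involution, and $X^i=\Psi^*E^i$. This proves (a).

Let $z\in B_2$, and let $z^{(k)}$ be its $k$-th block. Then $|g_k|\le c_k\|z^{(k)}\|$, and
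\[
\cK^i:=\cH^i-z_iz_{-i}=d_k^{-1/2}g_kp_i+\tfrac12d_k^{-1}g_k^2 .
\]
Put $\alpha_k^2=c_k^2\,\#(S\cap I_k)/d_k$. If $\#S\ge n_k$, then $\alpha_k^2\le c_k^2\le\varphi(\#S)$. Otherwise $\alpha_k\le1$. By the Cauchy--Schwarz inequality,
\[
\sum_{i\in S}|\cK^i|\le\sum_k(\alpha_k+\alpha_k^2)\|z^{(k)}\|^2\le8\varphi(\#S).
\]
Cauchy's inequality now gives the first part of (b). For $1<p\le2$, the $\ell^p$ norm of $(\cK^i)_{i\in I_k}$ is at most $2c_k^2d_k^{1/p-1}\|z^{(k)}\|^2$, and $c_k^2d_k^{1/p-1}$ is bounded in $k$. This gives the second part.

Consider the point $q=u_k/k$, $p=0$. It has norm $1/k$, and $\tilde p=u_k$ there. The real flow of $\sum_{i\in I_k}\cH^i$ rotates $(q,\tilde p)$, and after time $\pi/2$ it reaches a point with $q=u_k$. By Kronecker's theorem, the flow of $\sum\epsilon_i\cH^i$ passes arbitrarily close to the same point. This proves (d).

Finally, suppose that $\Phi$ is analytic and that all the fields $N^i=\Phi^*X^i$ are resonant. The formal transformation $\psi=\Psi\circ\Phi$ fulfills $E^i\circ\psi=D\psi\,N^i$. A lowest order nonresonant term of $\psi$ would commute with every $E^i$, so there is none. Hence $N^i=\psi^*E^i=E^i$. Then $\Phi$ conjugates the flows of $\sum_{i\in I_k}\cH^i$ to isometries, on a neighborhood independent of $k$. This contradicts the previous paragraph and proves (c).
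\end{proof}

\begin{remark}\label{rem.strict}
Let $(a_{jl})_{j,l\ge2}$ be a real symmetric matrix which is bounded on $\ell^2$ while $(|a_{jl}|)$ is not. A direct sum of normalized Walsh matrices of growing size is an example. Put
\[
f=q_1\sum a_{jl}q_jq_l,\qquad\cH^i=\tfrac12\big(q_i^2+(p_i+\partial_if)^2\big).
\]
These Hamiltonians are in involution, and they define a continuous polynomial map from $\ell^2$ to $\ell^1$. So they fulfill our assumptions. However, the quadratic part of one component of $F^1$ is a nonzero multiple of $\sum a_{jl}q_jq_l$. Hence $\ul{F^1}$ is not analytic, and the theorem of \cite{BS} does not apply.
\end{remark}

\appendix
\section{Technical lemmas}

\begin{lemma}\label{lem.uncond}
Assume \eqref{uncond}. For $\xi\in\ell^\infty$ and $z\in B_r$, the series $F_\xi(z)=\sum\xi_iF^i(z)$ converges in $H^+$ and can be differentiated termwise. The map $F:B_r\to\cL(\ell^\infty,H^+)$ is holomorphic and bounded. If the fields $X^i=L^i+F^i$ commute, with $L^i=E^i$ for large $i$, then so do the fields $X_\xi$.
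\end{lemma}

\begin{proof}
The space $H^+$ has a boundedly complete unconditional basis, so it contains no copy of $c_0$. In such a space, a series whose finite sums with coefficients $|\xi_i|\le1$ are bounded converges unconditionally (the theorems of James and Bessaga--Pe\l czy\'nski, \cite[1.c.10 and 2.e.4]{LT}). The partial sums of $F_\xi$ are uniformly bounded. By Cauchy's formula and dominated convergence, the limit is holomorphic and the derivatives converge pointwise on fixed vectors. A bounded, strongly holomorphic operator valued map is holomorphic. For the last assertion, pass to the limit in $[X_\xi,X_{\xi'}]=0$ first in $\xi$ and then in $\xi'$.
\end{proof}

\begin{lemma}\label{lem.vector}
Let $f:G\to H$ be continuous, and assume that its only frequencies are characters $t^\lambda$ with $\lambda\notin\Lambda$, $|\lambda|\le d$. Assume that for each $\theta\in\fg$ there is a continuous function $\partial_\theta f$ with Fourier coefficients $(\lambda\cdot\theta)\hat f(\lambda)$. Then
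\[
\sup_G\|f\|_+\le\Omega_d\sup_{\|\theta\|_\infty\le1}\ \sup_G\|\partial_\theta f\|_+ .
\]
\end{lemma}

\begin{proof}
Testing against finitely supported functionals reduces the statement to scalar $f$. Convolve with an approximate identity made of nonnegative trigonometric polynomials of integral one. This commutes with $\partial_\theta$ and does not increase sup norms. Apply \eqref{poincare} and pass to the limit.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.omega}]
(a) For real $\theta\in\fg$ one has
\[
f(te^{\im\theta})-f(t)=\im\int_0^1\partial_\theta f(te^{\im\tau\theta})\,d\tau .
\]
So the oscillation of $f$ is at most $D\sup_{\|\theta\|_\infty\le1}\sup_G|\partial_\theta f|$. Since $f$ has zero mean, the same bound holds for $|f|$.

(b) The lower bound follows by taking $f=t^\lambda$. The upper bound is a form of Bohr's inequality, and we may assume $\sigma_d>0$. Let $\theta^1,\dots,\theta^p$ be a basis of $\fg$ made of unit vectors, and put $\zeta(\lambda)=(\lambda\cdot\theta^l)_l\in\C^p=\R^{2p}$. For the frequencies of $f$ one has $|\zeta(\lambda)|\ge\sigma:=c\,\sigma_d$, with $c>0$ depending only on the basis.

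The real and imaginary parts of the $\theta^l$ are annihilated by $\Lambda$. They therefore define a homomorphism $\gamma:\R^{2p}\to G$ with $\gamma(x)^\lambda=e^{\im\langle x,\zeta(\lambda)\rangle}$. Let $\chi$ be smooth, equal to $0$ near the origin and to $1$ for $|\zeta|\ge1$. The function $\chi(\zeta)\bar\zeta_l/|\zeta|^2$ is a symbol of order $-1$, so it equals $\int K_l(x)e^{\im\langle x,\zeta\rangle}dx$ with $K_l\in L^1$. Checking on each character, one finds
\[
f(t)=\frac1\sigma\sum_l\int K_l(x)\,\partial_{\theta^l}f\big(t\gamma(x/\sigma)\big)\,dx ,
\]
which gives the bound.
\end{proof}

\end{document}
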